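\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OV}{\mathsf{OV}}
\newcommand{\OVnd}{\mathsf{OV}_{n,d}}
\newcommand{\Intnd}{\mathsf{Int}_{n,d}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\strings}{\{0,1\}^d}

\title{A Simpler and Stronger Monotone Lower Bound\\ for Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two lists of $n$ vectors from $\strings$, the Orthogonal Vectors problem ($\OVnd$) asks whether some vector of the first list is orthogonal to some vector of the second. Choudhury, Limaye, Sreenivasaiah and Srinivasan (2026) proved the $\OV$ conjecture for monotone circuits: for each $\epsilon>0$ there is a $c$ such that the negation of $\OVnd$ needs $\Omega(n^{2-\epsilon})$ monotone gates when $d\ge c\log n$.
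\begin{itemize}
\item We give a short, self-contained proof of this theorem. It deletes the gates that are rarely $1$, and then takes a union bound over the remaining $\OR$ gates using Harris's inequality.
\item The same proof gives the better bound $\Omega(n^2/\log^2 n)$, and does so for every $d\ge 5\log n$.
\end{itemize}
\end{abstract}

\section{Introduction}

\noindent\textbf{Motivation.}
An instance of $\OVnd$ consists of vectors $a_1,\ldots,a_n,b_1,\ldots,b_n\in\strings$, and the task is to find out whether some $a_i$ is orthogonal to some $b_j$. Checking all pairs takes time $O(n^2d)$. Many conditional lower bounds in fine-grained complexity rest on the assumption that little can be saved over this (see the survey~\cite{VW18}).

\begin{conjecture}[$\OV$ conjecture]\label{conj:OV}
For each $\epsilon>0$ there is a constant $c$ for which $\OVnd$ with $d=c\log n$ cannot be solved in time $O(n^{2-\epsilon})$.
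\end{conjecture}

The conjecture is open, but it can be proved in restricted models. Kane and Williams~\cite{KW19} did this for formulas and branching programs. Choudhury, Limaye, Sreenivasaiah and Srinivasan~\cite{CLSS26} did it for monotone circuits, where one works with the negation of $\OVnd$.

\begin{definition}[$\Intnd$]
Viewing vectors as subsets of $[d]$, let
\[
\Intnd(a_1,\ldots,a_n,b_1,\ldots,b_n)=1\iff a_i\cap b_j\neq\emptyset\ \text{ for all } i,j\in[n].
\]
\end{definition}

\begin{theorem}[\cite{CLSS26}]\label{thm:CLSS}
For each $0<\epsilon<1$ there is a constant $c$ such that, whenever $d\ge c\log n$, monotone circuits for $\Intnd$ have $\Omega(n^{2-\epsilon})$ gates.
\end{theorem}

\noindent\textbf{Results.}
We give a simpler proof of Theorem~\ref{thm:CLSS}, in the following stronger form.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For all sufficiently large $n$ and all $d\ge 5\log n$, every monotone circuit computing $\Intnd$ has at least $n^2/(36\ln^2 n)$ gates.
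\end{restatable}

Thus Theorem~\ref{thm:CLSS} holds with $c=5$ for all $\epsilon$ at once. This has no counterpart for algorithms, since for each fixed $c$ the problem can be solved in time $n^{2-1/O(\log c)}$~\cite{AWY15}. For $d=O(\log n)$, the bound is within a factor $O(\log^3 n)$ of the monotone circuit that checks all pairs.

\subsection{Techniques}

\noindent\textbf{The earlier proof.}
The proof in~\cite{CLSS26}, the only earlier one we know, follows Razborov's approximation method~\cite{Raz85}. Each gate is approximated by a conjunction of at most $2m$ functions, each of which reads a single vector and is $0$ with probability at least $\delta$ on a random input. Each gate type has its own rule for restoring this form, and its own error analysis. The rule for $\OR$ gates discards the functions that fall below the threshold $\delta$. To make this affordable, the $1$-inputs are drawn with a small bias $p$, and a lemma of Kruskal--Katona type compares bias $p$ with bias $1/2$. The parameters $m$, $\delta$, $p$ and $c$ are then balanced against $\epsilon$.

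\medskip\noindent\textbf{Our proof.}
We change the circuit in only one way: a gate that is rarely $1$ on a uniformly random input becomes the constant $0$. For each surviving gate we bound the \emph{sum} of the $n$ single-vector failure probabilities, so there is no need to count those above a threshold or to discard those below it. We must then control two failures at once, one on a vector $x$ and one on its complement $\overline{x}$. These events are dependent, but one is decreasing in $x$ and the other is increasing, so they are negatively correlated. This observation lets us drop the normal form and its invariants, the biased distribution, the comparison lemma and the balancing of parameters.

\medskip\noindent\textbf{Ideas taken from earlier work.}
Our distribution on $0$-inputs is that of~\cite{CLSS26}. From the same paper we take the idea of examining a gate one vector at a time, the use of independence between different vectors, and the principle that an $\OR$ gate can handle only a few of the $n^2$ pairs. Replacing an almost constant gate by a constant is, up to duality, the simplest case of the closure operation in Rossman's version of the approximation method~\cite{Ros14}. Charging a planted witness to a gate at which two of its parts are combined is also a known device; see~\cite{Ros14} and Haken's bottleneck counting~\cite{Hak95}.

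\subsection{Other related work}

\noindent\textbf{Other models and more lists.}
The paper~\cite{CLSS26} also has lower bounds for formulas and branching programs, and for the problem with $k$ lists in larger dimension. For constant-depth circuits, Chukhin~\cite{Chu26} has since proved a bound of $n^{k-\epsilon}$ for $k$ lists in polylogarithmic dimension. We do not revisit these results.

\section{Preliminaries}

We write $\log$ for the base-$2$ logarithm. For bit strings, $x\le y$, $x\wedge y$ and the complement $\overline{x}$ are taken coordinatewise. The \emph{nodes} of a monotone circuit are variables, the constants $0$ and $1$, and $\AND$ and $\OR$ \emph{gates}. Gates have fan-in two, as in the proof in~\cite{CLSS26}. We identify a node with the monotone function that it computes.

Our one tool is a classical correlation inequality, whose standard proof we include.

\begin{lemma}[Harris~\cite{Har60}]\label{lem:harris}
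If $\varphi:\strings\to\mathbb{R}$ is non-increasing and $\psi:\strings\to\mathbb{R}$ is non-decreasing, then $\E[\varphi\psi]\le\E[\varphi]\,\E[\psi]$ under the uniform distribution.
\end{lemma}

\begin{proof}
For $d=1$ we have $\E[\varphi\psi]-\E[\varphi]\E[\psi]=\frac14(\varphi(1)-\varphi(0))(\psi(1)-\psi(0))\le0$. For $d>1$, let $\varphi',\psi'$ be the averages of $\varphi,\psi$ over the last bit. The case $d=1$ gives $\E[\varphi\psi]\le\E[\varphi'\psi']$, and the induction hypothesis applies to $\varphi'$ and $\psi'$.
\end{proof}

\section{The $\OV$ conjecture for monotone circuits}

This section proves Theorem~\ref{thm:main}. Throughout, $n$ is sufficiently large and $d\ge5\log n$.

\subsubsection*{Distributions on inputs}

Let $U$ be a uniformly random input. Two independent uniform vectors are disjoint with probability $(3/4)^d$, so
\begin{equation}\label{eq:uniform}
\Pr[\Intnd(U)=0]\le n^2(3/4)^d\le(243/256)^{\log n}\le 1/2 .
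\end{equation}

Let $X_i(x)$ be the input in which $a_i=x$ and the other $2n-1$ vectors are all ones. Define $Y_j(x)$ in the same way, with $b_j=x$. Choose $i,j\in[n]$ and $x\in\strings$ uniformly and independently, and put
\[
X=X_i(x),\qquad Y=Y_j(\overline{x}).
\]
The input $X\wedge Y$ has $a_i=x$ and $b_j=\overline{x}$, so $\Intnd(X\wedge Y)=0$ always.

\medskip\noindent\textbf{Proof Outline.}
After pruning, every nonzero node is very likely to accept both $X$ and $Y$. The output still rejects $X\wedge Y$, and this forces some $\OR$ gate to have one nonzero child that rejects $X$ and another that rejects $Y$. At any given gate this has probability $O(\log^2 n/n^2)$.

\begin{definition}
A monotone function $g$ is \emph{dense} if $\Pr[g(U)=1]\ge n^{-3}$.
\end{definition}

\subsubsection*{Pruning the circuit}

\begin{lemma}\label{lem:prune}
If $\Intnd$ has a monotone circuit with $s\le n^2$ gates, then there is a monotone circuit $C\le\Intnd$ with at most $s$ gates whose output is dense and whose nodes are all dense or identically $0$.
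\end{lemma}

\begin{proof}
Visit the gates in topological order. If the gate being visited is not dense in the current circuit, replace it by the constant $0$. This does not affect the gates visited earlier, and variables and the constant $1$ are dense. So every node of the final circuit $C$ is dense or identically $0$.

A replacement can only decrease the output, so $C\le\Intnd$. It changes the output only on inputs where the replaced gate was $1$, and these form a fraction less than $n^{-3}$ of all inputs. By~\eqref{eq:uniform}, $\Pr[C(U)=1]\ge 1/2-sn^{-3}\ge n^{-3}$.
\end{proof}

\subsubsection*{Error bounds}

Put $\eta=(3\ln n)/n$.

\begin{lemma}\label{lem:dense}
If $g$ and $h$ are dense, then
\[
\Pr[g(X)=0]\le\eta,\qquad \Pr[h(Y)=0]\le\eta,\qquad \Pr[g(X)=h(Y)=0]\le\eta^2 .
\]
\end{lemma}

\begin{proof}
For $k\in[n]$ let $p_k=\Pr_x[g(X_k(x))=0]$, and let $a_1,\ldots,a_n$ be the first list of $U$. Since $U\le X_k(a_k)$, the event $g(U)=1$ implies $g(X_k(a_k))=1$ for every $k$. These $n$ events are independent, so
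\[
n^{-3}\le\Pr[g(U)=1]\le\prod_{k}(1-p_k)\le e^{-\sum_k p_k}.
\]
Hence $\Pr[g(X)=0]=\frac1n\sum_k p_k\le\eta$. As $\overline{x}$ is also uniform, the same argument on the second list gives $\Pr[h(Y)=0]\le\eta$.

Now let $\varphi(x)=\Pr_i[g(X_i(x))=0]$ and $\psi(x)=\Pr_j[h(Y_j(\overline{x}))=0]$. Since $g$ and $h$ are monotone, $\varphi$ is non-increasing and $\psi$ is non-decreasing. The independence of $i,j,x$ and Lemma~\ref{lem:harris} give
\[
\Pr[g(X)=h(Y)=0]=\E[\varphi\psi]\le\E[\varphi]\,\E[\psi]\le\eta^2.\qedhere
\]
\end{proof}

It remains to find the $\OR$ gate promised in the outline.

\maintheorem*

\begin{proof}
Suppose $\Intnd$ has a monotone circuit with $s$ gates. We may assume $s\le n^2$ and take the circuit $C$ of Lemma~\ref{lem:prune}. Given $X$ and $Y$, call a node $f$ of $C$ \emph{critical} if
\[
f(X)=f(Y)=1\quad\text{and}\quad f(X\wedge Y)=0 .
\]
The output is dense and always rejects $X\wedge Y$. By Lemma~\ref{lem:dense}, it is critical with probability at least $1-2\eta$.

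When this happens, let $f$ be the first critical node in topological order. Variables and constants are never critical, and a critical $\AND$ gate has a critical child. So $f$ is an $\OR$ gate, and both its children reject $X\wedge Y$. Neither child is critical, so neither accepts both $X$ and $Y$. Since $f$ does accept both, its children can be named $g$ and $h$ so that
\[
g(X)=h(Y)=0\quad\text{and}\quad g(Y)=h(X)=1 .
\]
In particular $g$ and $h$ are not identically $0$, so both are dense.

The circuit $C$ has at most $2s$ ordered pairs $(g,h)$ of dense nodes that are the two children of an $\OR$ gate. By Lemma~\ref{lem:dense}, each such pair satisfies $g(X)=h(Y)=0$ with probability at most $\eta^2$. The union bound gives
\[
1-2\eta\le 2s\eta^2 .
\]
For large $n$ we have $\eta\le1/4$, and therefore $s\ge 1/(4\eta^2)=n^2/(36\ln^2 n)$.
\end{proof}

\end{document}
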